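\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin = 0.9in]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Higgs}{Higgs}
\DeclareMathOperator{\Hodge}{Hodge}
\DeclareMathOperator{\Deligne}{Deligne}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\BBB}{BBB}
\DeclareMathOperator{\fib}{fib}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hod}{\mathrm{Hod}}
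\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Bon}{\mathrm{Bon}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Zz}{\mathcal{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Integral branes and the weights of the Dirac-Higgs complex]{\bf A short construction of integral branes and the weights of the Dirac-Higgs complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective complex curve and $G$ a reductive group. Franco and Hanson construct (BBB)-branes on the derived stack of $G$-Higgs bundles by matching an algebraic integral transform with an analytic one on the Deligne stack. We give a short proof of their theorem. A single two-term resolution reduces it to classical results of Grauert and Serre.

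Their statement ends with the assertion that the Dirac-Higgs complex satisfies the hypothesis of triviality on horizontal twistor lines. The same resolution shows that this assertion is false as stated, and proves a corrected version: on the twistor lines defined by harmonic bundles, the $i$-th cohomology sheaf is a sum of copies of $\Oo(i)$.
\end{abstract}

\maketitle

{
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{2}
\tableofcontents
}

\section{Introduction}

\subsection{Background}

The moduli space of $G$-Higgs bundles on a smooth projective curve $X$ carries Hitchin's hyperk\"ahler metric \cite{Hi1}. In the work of Kapustin and Witten \cite{KW}, a boundary condition on this space that is holomorphic in every complex structure is called a \textit{(BBB)-brane}. The basic examples are hyperholomorphic bundles, such as the \textit{Dirac-Higgs bundle} \cite{Hi2}, whose fibres are Dolbeault cohomology groups \cite{Hau}. A hyperholomorphic bundle gives a holomorphic bundle on the twistor space that is trivial on horizontal twistor lines \cite{KV}, and Gaiotto \cite[Appendix C]{Ga} proposed to allow complexes in place of bundles.

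Franco and Hanson \cite{FH} carry this proposal over to derived stacks. Following Deligne and Simpson \cite{S2}, they glue the stacks of $\lambda$-connections on $\Sigma = X^{an}$ and on its conjugate $\ol\Sigma$ into the \textit{Deligne stack} over $\PP^1$. Their main result, \cite[Theorem D]{FH}, produces branes from integral transforms on this stack. The framework has since been developed by Hanson \cite{Han}, who quotes this theorem, by Kryczka-Tanaka-Yau \cite{KTY} and by Chen-Franco \cite{CF}. We know of no proof of the theorem other than the original one.

\subsection{Summary of the paper}
\label{se summary}

Let $\imath : \Higgs_G(\Sigma) \to \Deligne_G(\Sigma)$ be the fibre over $\lambda = 0$. A (BBB)-brane in the sense of \cite{FH} consists of
\[
\BB \in \Perf(\Higgs_G(X)), \qquad \TT \in \Perf^{\,=}(\Deligne_G(\Sigma)), \qquad \BB^{an} \cong \imath^*\TT,
\]
where $\Perf^{\,=}$ denotes the perfect complexes that are trivial on horizontal twistor lines. Fix a representation $\rho : G \to GL_n$. It determines the \textit{Bonsdorff functor} $\Phi_{\Bon,\rho}$ and the \textit{Deligne functor} $\Psi_{\Del,\rho}$, whose definitions are recalled in Section \ref{se branes}. They are applied to the following data:
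\begin{enumerate}[(i)]
\item a perfect complex $(E,\phi)$ of algebraic Higgs sheaves on $X$;
\item an object $\wt\Ff = (\Ff, \ol\Ff, f)$ of $\Perf(\Sigma_{\Hod}) \times_B \Perf(\ol\Sigma_{\Hod})$;
\item an isomorphism between $(E,\phi)^{an}$ and the Higgs complex defined by $\Ff|_{\lambda = 0}$.
\end{enumerate}
Franco and Hanson also require $\wt\Ff$ to lie in a subcategory, which they define as the preimage of $\Perf^{\,=}$ \cite[\S 7.3]{FH}. In other words, they assume that
\begin{enumerate}[(i), start=4]
\item $\Psi_{\Del,\rho}(\wt\Ff)$ is trivial on horizontal twistor lines.
\end{enumerate}

\textbf{Theorem A.} \textit{(Theorem \ref{th main}). For any data (i)--(iii), the complexes $\BB = \Phi_{\Bon,\rho}(E,\phi)$ and $\TT = \Psi_{\Del,\rho}(\wt\Ff)$ are perfect and $\BB^{an} \cong \imath^*\TT$. Under hypothesis (iv), the pair $(\BB,\TT)$ is therefore an object of $\BBB(\Higgs_G(X))$.}

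This is \cite[Theorem 7.4]{FH}, the general assertion of their Theorem D, with the same hypotheses and on the whole derived stack. The original proof compares Betti, de Rham, Hodge, Dolbeault and two Bonsdorff functors through a chain of base change and projection formula computations \cite[5.4, 5.7, 5.9, 5.10, 7.1, 7.2]{FH}. It relies on the theory of categorically proper morphisms and on the GAGA theorem for stacks of Porta-Yu \cite{PY}.

We use none of these steps. Since $\Sigma$ is a curve, the atlas of its Hodge shape is a bundle of one-dimensional formal discs, and the exact sequence
\[
0 \longrightarrow \CC \longrightarrow \CC[[t]] \xrightarrow{\ d/dt\ } \CC[[t]] \longrightarrow 0
\]
expresses $\TT$ over each hemisphere through two direct images along $\Sigma$ itself. These are perfect by Grauert's theorem. At $\lambda = 0$ the expression is the formula that defines $\BB$, so the comparison can be made one point at a time, where it is Serre's GAGA theorem for the curve. The resolution is a form of Grothendieck's formal Poincar\'e lemma \cite{Gro}, and the description of the cohomology of a shape by a de Rham complex is due to Simpson \cite{S2}. We prove the versions that we need over a derived analytic base.

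The last sentence of \cite[Theorem D]{FH}, which is their Corollary 7.5, concerns the \textit{Dirac-Higgs complex} and its extension to the Deligne stack,
\[
\DD_\rho = \Phi_{\Bon,\rho}(\Oo_X, 0), \qquad \TT_\rho = \Psi_{\Del,\rho}(\Oo_{\Sigma_{\Hod}}, \Oo_{\ol\Sigma_{\Hod}}, 1).
\]
It asserts that these data satisfy (i)--(iv). Conditions (i)--(iii) hold, so Theorem A gives $\DD_\rho^{an} \cong \imath^*\TT_\rho$. Condition (iv) is the one part of their Theorem D that we do not prove, because it is false.

\textbf{Proposition B.} \textit{(Proposition \ref{pr not trivial}). For every $X$, $G$ and $\rho$ there is a horizontal twistor line $\sigma_0$ with $\Hh^2(\sigma_0^*\TT_\rho) \cong \Oo(2)^{\oplus n}$, so $\TT_\rho$ is not an object of $\Perf^{\,=}$. If $\rho$ is non-trivial on the identity component of $G$, then no object of $\Perf^{\,=}$ restricts to $\DD_\rho^{an}$.}

The statement is repaired by Simpson's notion of purity \cite{S3}. We call $\TT$ \textit{pure} if $\Hh^i(\sigma^*\TT)$ is a sum of copies of $\Oo(i)$ for every twistor line $\sigma$ defined by a harmonic $G$-bundle.

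\textbf{Theorem C.} \textit{(Theorem \ref{th pure}, Corollary \ref{co DH}). Let $(E,\phi)$ be a polystable Higgs bundle of degree zero. Then $\Phi_{\Bon,\rho}(E,\phi)^{an}$ is the restriction of a pure complex of the form $\Psi_{\Del,\rho}(\wt\Ff)$. In particular, $\DD_\rho^{an}$ is the restriction of the pure complex $\TT_\rho$.}

The Hodge theory behind Theorem C is due to Simpson \cite[\S 4]{S3} (see also \cite[Theorem 2.2.4]{Sa}). Our part is to identify his complex with the restriction of the Deligne functor. Different definitions of branes are proposed in \cite{Han} and \cite[\S 5]{CF}, and the latter also works with a distinguished class of lifted twistor lines. Proposition B concerns only the definition in \cite{FH}.

\subsection{Structure}

Section \ref{se review} recalls the objects that appear in the statement. Section \ref{se integration} proves two lemmas on direct images, from which Section \ref{se branes} deduces Theorem A. Section \ref{se DH} treats the Dirac-Higgs complex and is not needed for Theorem A.

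\subsection{Notation and conventions}

The curve $X$ is connected and $n \geq 1$. Stacks and functors are derived, categories are stable $\CC$-linear $\infty$-categories, and $\fib$ is the cone shifted by $[-1]$. We write $K$ for the canonical bundle of $X$ or $\Sigma$, and we omit pullbacks along projections. The coordinates on the two charts of $\PP^1$ are $\lambda$ and $\mu = \lambda^{-1}$. Numbered references to \cite{FH}, \cite{HP} and \cite{Po} follow the arXiv versions.

\section{Shapes and the Deligne stack}
\label{se review}

This section fixes our conventions for sheaves and recalls the Hodge shape, the Deligne stack and the horizontality condition.

\subsection{Sheaves on analytic stacks}
\label{se sheaves}

A \textit{module} on an analytic stack $\Yy$ is a sheaf of complexes of $\Oo$-modules on the site of all derived Stein spaces over $\Yy$. A module $M$ is \textit{perfect} if its restriction $M_S$ to the open subsets of each such space $S$ is a perfect complex, and $g^*M_S \to M_{S'}$ is invertible for every $g : S' \to S$ over $\Yy$. Perfect modules form the usual category $\Perf(\Yy) = \lim_S \Perf(S)$. Pullback along $q : \Zz \to \Yy$ is restriction, and its right adjoint is
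\begin{equation}
\label{eq push}
(q_*M)(S) = R\Gamma(\Zz \times_{\Yy} S, M).
\end{equation}
Thus $q_*$ commutes with every base change by definition. It satisfies the projection formula for perfect modules, since they are dualisable. What requires proof is that $q_*M$ is perfect. When it is, it represents $\Hom(q^*(\cdot), M)$ on $\Perf(\Yy)$, so it is the derived pushforward used in \cite{FH}.

We use \textit{Nakayama's lemma} in the following standard form. Let $Q$ be a bounded above complex with coherent cohomology on a derived analytic space.
\begin{enumerate}[label=(N\arabic*)]
\item If the derived fibres of $Q$ at all points vanish, then $Q = 0$.
\item If they are concentrated in a fixed finite range of degrees, then $Q$ is perfect.
\end{enumerate}
For (N1), consider the top cohomology sheaf. For (N2), choose near a point $y$ a finite complex of free modules with a map to $Q$ that is invertible on the fibre at $y$. The cone has zero stalk at $y$, so it is acyclic above any given degree on a small enough neighbourhood. Its fibres lie in a fixed range, so they vanish near $y$, and (N1) applies.

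By (N1), a map of perfect modules on a stack is invertible as soon as it is invertible on every fibre.

\subsection{Hodge shape and $\lambda$-connections}
\label{se hodge}

Simpson's Hodge shape \cite{S2}, \cite[\S 7]{S4} is the quotient $\kappa : \Sigma \times \AA^1 \to \Sigma_{\Hod}$ by a formal groupoid $s, r : \Rr \rightrightarrows \Sigma \times \AA^1$, the completed deformation to the normal bundle of the diagonal of $\Sigma$. Over a chart of $\Sigma$ with coordinate $z$, the groupoid has coordinates $(z,\lambda,t)$ with $t$ formal, and
\[
s(z,\lambda,t) = (z,\lambda), \qquad r(z,\lambda,t) = (z + \lambda t, \lambda).
\]
Composition adds the values of $t$. We have $s_*\Oo_{\Rr} = \Oo \oplus I$, where $I$ is the ideal of the identity section, locally $t\,\Oo[[t]]$. Under a change of chart, $t$ transforms like $dz$ modulo $t^2$. Taking the linear term is therefore a global operation
\[
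\ell : s_*\Oo_{\Rr} \longrightarrow K, \qquad \textstyle\sum_m h_m t^m \longmapsto h_1 \, dz.
\]
The fibre of $\Sigma_{\Hod}$ over $0$ is $\Sigma_{\Dol}$, and its restriction to $\GG_m$ is $\Sigma_{\dR} \times \GG_m$.

Let $\Yy$ be an analytic stack over $\AA^1$. We keep the names $\kappa, s, r$ after base change to $\Yy$, and we write
\[
q : \Sigma_{\Hod} \times_{\AA^1} \Yy \longrightarrow \Yy, \qquad p = q \circ \kappa : \Sigma \times \Yy \longrightarrow \Yy.
\]
A perfect module $M$ on $\Sigma_{\Hod} \times_{\AA^1} \Yy$ gives a perfect module $N = \kappa^*M$ on $\Sigma \times \Yy$ with a descent isomorphism $a : r^*N \to s^*N$. Its \textit{$\lambda$-connection} $\nabla$ takes sections of $N$ to sections of $N \otimes K$, and is the composite
\begin{equation}
\label{eq nabla}
\nabla = (1 \otimes \ell) \circ a \circ r^*.
\end{equation}
For example, $M = \Oo$ gives $\nabla = \lambda \, d$.

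If $\Yy$ lies over $\lambda = 0$, then $r = s$. In this case $\nabla$ is induced by an $\Oo$-linear map $\phi_M : N \to N \otimes K$, and $a \equiv 1 + \phi_M$ modulo $t^2$. The pair $(N,\phi_M)$ is the \textit{Higgs complex} of $M$, denoted $\kappa^{\heartsuit}M$ in \cite{FH}. Descent isomorphisms are compatible with tensor products, so
\begin{equation}
\label{eq tensor}
\phi_{M \otimes M'} = \phi_M \otimes 1 + 1 \otimes \phi_{M'}.
\end{equation}

\subsection{The Deligne stack and horizontal twistor lines}
\label{se deligne}

The stacks of $G$-bundles on $\Sigma_{\Dol}$, on $\Sigma_{\Hod}/\AA^1$ and on the Betti shape $\Sigma_B$ are denoted $\Higgs_G(\Sigma)$, $\Hodge_G(\Sigma)$ and $\Rep_G(\Sigma)$. Two results are needed to formulate the definitions of \cite{FH}.
\begin{itemize}
\item \textit{Analytification} \cite[Theorem 1.1]{HP}. The analytification of the universal bundle is classified by a map $\Higgs_G(X)^{an} \to \Higgs_G(\Sigma)$, and this map is an equivalence.
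\item \textit{Riemann-Hilbert} \cite[Theorem 3]{Po}. For a complex manifold $U$ and a derived Stein space $S$, pullback along the natural map $\nu : U_{\dR} \to U_B$ is a symmetric monoidal equivalence $\Perf(U_B \times S) \to \Perf(U_{\dR} \times S)$. For $U = \Sigma$ it is also an equivalence on $G$-bundles \cite[Theorem 1.5]{HP}.
\end{itemize}
Since $\Sigma_B = \ol\Sigma_B$, the second result identifies $\Rep_G(\Sigma) \times \GG_m$ with the open substacks $\{\lambda \neq 0\}$ of $\Hodge_G(\Sigma)$ and $\{\mu \neq 0\}$ of $\Hodge_G(\ol\Sigma)$. Gluing along them gives $\tau : \Deligne_G(\Sigma) \to \PP^1$.

Likewise, for $\Ff \in \Perf(\Sigma_{\Hod})$ there is a unique $\Ff_B \in \Perf(\Sigma_B \times \GG_m)$ with $\Ff|_{\GG_m} = \nu^*\Ff_B$. An object of $\Perf(\Sigma_{\Hod}) \times_B \Perf(\ol\Sigma_{\Hod})$ is a triple $(\Ff,\ol\Ff,f)$, where $\ol\Ff \in \Perf(\ol\Sigma_{\Hod})$ and $f : \Ff_B \to \ol\Ff_B$ is an isomorphism.

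A section $\sigma$ of $\tau$ is \textit{horizontal} \cite[Definition 6.3]{FH} if, for some reductive subgroup $G' \subset G$, it is induced by a section of the semistable locus of $\Deligne_{G'}(\Sigma)$ whose image in the coarse twistor space is one of the preferred sections of non-abelian Hodge theory. A perfect complex $\TT$ lies in $\Perf^{\,=}(\Deligne_G(\Sigma))$ if $\sigma^*\TT$ is quasi-isomorphic to a complex of free sheaves for every horizontal $\sigma$.

\section{Integration over the curve}
\label{se integration}

This section contains the two lemmas behind Theorem A. The first replaces the shape by the curve, and the second integrates over the curve.

\subsection{The two-term resolution}

\begin{lemma}
\label{le poincare}
In the notation of Section \ref{se hodge}, there is an isomorphism
\[
q_*M \cong \fib\big( \nabla : p_*N \longrightarrow p_*(N \otimes K) \big).
\]
The same holds for every open subset of $\Sigma$, compatibly with restriction.
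\end{lemma}

\begin{proof}
We first work on $\Sigma_{\Hod}$. The groupoid $\Rr$ is the fibre product of $\kappa$ with itself, so $\kappa^*\kappa_* = s_*r^*$. Hence $\ell : \kappa^*\kappa_*\Oo \to K$ is adjoint to a map $\delta : \kappa_*\Oo \to \kappa_*K$. As $\ell$ vanishes on the summand $\Oo$, the composite
\begin{equation}
\label{eq resolution}
\Oo \longrightarrow \kappa_*\Oo \xrightarrow{\ \delta\ } \kappa_*K
\end{equation}
is canonically zero. We claim that \eqref{eq resolution} is a fibre sequence. This can be checked after pullback along the cover $\kappa$, and over a chart of $\Sigma$. By the definition of an adjoint map, $\kappa^*\delta$ first pulls a series $h(t)$ back along the composition law, giving $h(t+t')$, and then takes the linear term in $t'$. So the pullback of \eqref{eq resolution} is
\[
\Oo \longrightarrow \Oo[[t]] \xrightarrow{\ d/dt\ } \Oo[[t]].
\]
The claim follows, because $d/dt$ maps $t\,\Oo[[t]]$ isomorphically onto $\Oo[[t]]$.

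Now pull \eqref{eq resolution} back to $\Sigma_{\Hod} \times_{\AA^1} \Yy$ and tensor it with $M$. Since $M$ is perfect, we get a fibre sequence $M \to \kappa_*N \to \kappa_*(N \otimes K)$. Apply $q_*$. By adjunction the second map becomes the composite \eqref{eq nabla}. No step used the compactness of $\Sigma$.
\end{proof}

\subsection{Direct images along the curve}

\begin{lemma}
\label{le curve}
\leavevmode
\begin{enumerate}[(a)]
\item If $\Yy$ is an analytic stack and $N \in \Perf(\Sigma \times \Yy)$, then $p_*N$ is perfect. Its fibre at a point $y$ is $R\Gamma(\Sigma, N_y)$.
\item If $C \in \Perf(X \times \Higgs_G(X))$, then the algebraic direct image $p_*C$ is perfect and $(p_*C)^{an} \cong p_*(C^{an})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ be a derived Stein space over $\Yy$ and let $Q_S = (p_*N)_S$, the ordinary derived direct image along $\Sigma \times S \to S$. As $\Sigma$ is compact, we may shrink $S$ so that $N$ has Tor-amplitude in a finite interval $[b,c]$. The spectral sequence $R^ip_*\Hh^j(N) \Rightarrow \Hh^{i+j}(Q_S)$ is confined to $0 \leq i \leq 2$. Its terms are coherent by Grauert's theorem that proper direct images of coherent sheaves are coherent \cite{Gra}, applied to the classical truncations. So $Q_S$ is bounded above with coherent cohomology.

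Since $p$ is proper, the stalk of $Q_S$ at $y$ is the cohomology of the sheaf-theoretic restriction of $N$ to $\Sigma \times \{y\}$. Cohomology on a compact manifold commutes with colimits, hence with $(\cdot) \otimes_{\Oo_{S,y}} \CC$. Since $p$ is flat, it follows that the fibre of $Q_S$ at $y$ is $R\Gamma(\Sigma,N_y)$. This lies in degrees $[b,c+1]$, so $Q_S$ is perfect by (N2). For $g : S' \to S$, the map $g^*Q_S \to Q_{S'}$ is the identity on these fibres, so it is invertible by (N1).

(b) The algebraic direct image along a smooth proper morphism preserves perfect complexes and commutes with base change (see \cite{To} for the derived setting). The analytification of the counit $p^*p_*C \to C$ is adjoint to a map $(p_*C)^{an} \to p_*(C^{an})$. By (a), this is a map of perfect modules whose fibre at $y$ is the natural map
\[
R\Gamma(X, C_y) \longrightarrow R\Gamma(\Sigma, C_y^{an}).
\]
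By Serre's theorem \cite{Se} the natural map is invertible for coherent sheaves on $X$, hence for bounded complexes of them. We conclude by (N1).
\end{proof}

\section{Integral branes}
\label{se branes}

We now recall the two functors of \cite{FH}, check that they are well defined, and prove Theorem A.

\subsection{The Bonsdorff and Deligne functors}

Let $(\Pp,\Theta)$ be the universal $G$-Higgs bundle on $X \times \Higgs_G(X)$. The Bonsdorff functor is the relative Dolbeault cohomology $\Phi_{\Bon,\rho}(E,\phi) = p_*C$, where
\begin{equation}
\label{eq C}
C = \fib\Big( \rho(\Pp) \otimes E \xrightarrow{\ \rho(\Theta) \otimes 1 + 1 \otimes \phi\ } \rho(\Pp) \otimes E \otimes K \Big).
\end{equation}
Let $\Vv$ be the universal $G$-bundle on $\Sigma_{\Hod} \times_{\AA^1} \Hodge_G(\Sigma)$, and let $\ol\Vv$ and $\ol q$ be the counterparts of $\Vv$ and $q$ for $\ol\Sigma$. The Deligne functor is defined by the following gluing.

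\begin{proposition}
\label{pr glue}
For every $\wt\Ff = (\Ff,\ol\Ff,f)$, the modules $q_*(\rho(\Vv) \otimes \Ff)$ and $\ol q_*(\rho(\ol\Vv) \otimes \ol\Ff)$ are perfect, and $f$ glues them to an object $\Psi_{\Del,\rho}(\wt\Ff) \in \Perf(\Deligne_G(\Sigma))$.
\end{proposition}

\begin{proof}
They are perfect by Lemmas \ref{le poincare} and \ref{le curve}(a). A map from $S$ to the overlap consists of a map $S \to \GG_m$ and a $G$-bundle $P$ on $\Sigma_B \times S$. By \eqref{eq push}, the sections of the first module over $S$ form the target of
\begin{equation}
\label{eq glue}
\nu^* : R\Gamma\big(\Sigma_B \times S, \rho(P) \otimes \Ff_B\big) \longrightarrow R\Gamma\big(\Sigma_{\dR} \times S, \nu^*(\rho(P) \otimes \Ff_B)\big).
\end{equation}
This map is natural in $S$. It is invertible because $R\Gamma = \Hom(\Oo,\cdot\,)$ and $\nu^*$ is fully faithful. The same holds for $\ol\Sigma$, and $f$ identifies the two sources.
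\end{proof}

\subsection{Construction of the branes}

\begin{theorem}
\label{th main}
Given the data (i)--(iii) of Section \ref{se summary}, the complexes $\BB = \Phi_{\Bon,\rho}(E,\phi)$ and $\TT = \Psi_{\Del,\rho}(\wt\Ff)$ are perfect and $\BB^{an} \cong \imath^*\TT$. If (iv) holds, then $(\BB,\TT) \in \BBB(\Higgs_G(X))$.
\end{theorem}

\begin{proof}
Both complexes are perfect by Lemma \ref{le curve}(b) and Proposition \ref{pr glue}. By \eqref{eq push} we have $\imath^*\TT = q_*M$, where $M$ is the restriction of $\rho(\Vv) \otimes \Ff$ to $\Sigma_{\Dol} \times \Higgs_G(\Sigma)$. The Higgs complex of the first factor is $(\rho(\Pp),\rho(\Theta))^{an}$, by the definition of the equivalence $\Higgs_G(X)^{an} \cong \Higgs_G(\Sigma)$. That of the second is $(E,\phi)^{an}$, by (iii). Hence \eqref{eq tensor} identifies $\phi_M$ with the analytification of the arrow in \eqref{eq C}. Lemmas \ref{le poincare} and \ref{le curve}(b) now give
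\[
\imath^*\TT = q_*M \cong p_*\fib(\phi_M) \cong p_*(C^{an}) \cong (p_*C)^{an} = \BB^{an}.
\]
The only other condition on a brane is $\TT \in \Perf^{\,=}(\Deligne_G(\Sigma))$, which is (iv).
\end{proof}

\section{The Dirac-Higgs complex}
\label{se DH}

This section computes the Deligne functor along twistor lines. The computation gives both the corrected statement for the Dirac-Higgs complex and the counterexample to the original one.

\subsection{Harmonic twistor lines}

We recall some facts from \cite[\S\S 1--2]{S1} and \cite[\S 4]{S2}. A Hermitian metric on a Higgs bundle $(V,\ol\partial,\theta)$ gives a Chern connection $\partial + \ol\partial$ and operators
\[
D'' = \ol\partial + \theta, \qquad D' = \partial + \theta^\dagger.
\]
The bundle is \textit{harmonic} if $D' + D''$ is flat. Harmonic bundles are closed under tensor products, and every polystable Higgs bundle of degree zero admits a harmonic metric. For a K\"ahler metric on $\Sigma$, a harmonic bundle satisfies the K\"ahler identities $(D')^* = \sqrt{-1}\,[\Lambda,D'']$ and $(D'')^* = -\sqrt{-1}\,[\Lambda,D']$. They imply that $D'$ and $D''$ have the same Laplacian $\Delta$, and that
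\begin{equation}
\label{eq laplace}
\text{the Laplacian of } uD'' + vD' \text{ is } (|u|^2 + |v|^2)\,\Delta \qquad \text{for all } u,v \in \CC.
\end{equation}

A harmonic bundle defines a family of $\lambda$-connections on $\Sigma$ and a family of $\mu$-connections on $\ol\Sigma$. Listing the holomorphic structure first, they are
\begin{equation}
\label{eq families}
(\ol\partial + \lambda\theta^\dagger, \ \lambda\partial + \theta) \qquad \text{and} \qquad (\partial + \mu\theta, \ \mu\ol\partial + \theta^\dagger).
\end{equation}
Over $\GG_m$ both correspond to the flat connection $\nabla_\lambda = \partial + \ol\partial + \lambda^{-1}\theta + \lambda\theta^\dagger$. Gluing them by the identity on flat sections gives an object $\wt V$ of $\Perf(\Sigma_{\Hod}) \times_B \Perf(\ol\Sigma_{\Hod})$, whose Higgs complex at $\lambda = 0$ is $(V,\theta)$.

For a harmonic $G$-bundle $P$, the formulae \eqref{eq families} define a section $\sigma_P$ of $\tau$, which we call a \textit{harmonic twistor line}. The preferred sections of the coarse twistor space are exactly the images of these lines, so every $\sigma_P$ is horizontal.

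\begin{definition}
\label{de pure}
A complex $\TT \in \Perf(\Deligne_G(\Sigma))$ is \textit{pure} if $\Hh^i(\sigma_P^*\TT)$ is a direct sum of copies of $\Oo(i)$, for every $i$ and every harmonic $G$-bundle $P$.
\end{definition}

For a vector bundle placed in degree zero, purity means triviality on harmonic twistor lines. The last paragraph of the next proof is Simpson's argument \cite[\S 4]{S3}.

\begin{theorem}
\label{th pure}
Let $E$ be a harmonic bundle, $P$ a harmonic $G$-bundle and $V = \rho(P) \otimes E$. Then
\[
\sigma_P^*\Psi_{\Del,\rho}(\wt E) \cong \bigoplus_{i=0}^{2} H^i_{\Dol}(V) \otimes \Oo_{\PP^1}(i)[-i].
\]
In particular, $\Psi_{\Del,\rho}(\wt E)$ is pure.
\end{theorem}

\begin{proof}
Call the left-hand side $Q$. Let $\Aa^i$ be the sheaf on $\Sigma \times \PP^1$ of smooth $V$-valued $i$-forms along $\Sigma$ that depend holomorphically on the point of $\PP^1$. Partitions of unity on $\Sigma$ show that $\Aa^i$ has no higher direct images on $\PP^1$. Apply Lemma \ref{le poincare} to the two families \eqref{eq families}, and then the Dolbeault lemma with a holomorphic parameter. Over the two charts of $\PP^1$, this presents $Q$ as the direct image of
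\[
(\Aa^\bullet, D'' + \lambda D') \qquad \text{and} \qquad (\Aa^\bullet, D' + \mu D''), \qquad \text{respectively.}
\]

Over $\GG_m$, the Poincar\'e lemma shows that both complexes are resolutions of the sheaf $\ker \nabla_\lambda \subset \Aa^0$. The map \eqref{eq glue} is defined compatibly on all open subsets of $\Sigma$. The gluing is therefore the direct image of a morphism between these two resolutions, which is the identity on $\ker\nabla_\lambda$. In the derived category there is only one such morphism. Multiplication by $\lambda^{-i}$ on $\Aa^i$ is a chain map that is the identity in degree zero, so it represents the gluing. As $\lambda^{-i}$ is the transition function of $\Oo(i)$, we obtain, with $\lambda = v/u$,
\[
Q \cong p_*\Big[ \Aa^0 \xrightarrow{\ uD'' + vD'\ } \Aa^1 \otimes \Oo(1) \xrightarrow{\ uD'' + vD'\ } \Aa^2 \otimes \Oo(2) \Big].
\]

Let $H^i$ be the kernel of $\Delta$ on $V$-valued $i$-forms. Its elements are killed by $D'$ and $D''$, so inclusion defines a chain map $\bigoplus_i H^i \otimes \Oo(i)[-i] \to Q$. By Lemmas \ref{le poincare} and \ref{le curve}(a), the fibre of $Q$ at $[u:v]$ is computed by the elliptic complex of $V$-valued forms with differential $uD'' + vD'$. By \eqref{eq laplace} and the Hodge theorem, $H^i$ maps isomorphically to its $i$-th cohomology. The chain map is thus invertible by (N1), and the fibre at $[1:0]$ gives $H^i \cong H^i_{\Dol}(V)$.
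\end{proof}

\begin{corollary}
\label{co DH}
Let $(E,\phi)$ be a polystable Higgs bundle of degree zero, equipped with a harmonic metric. Then $\Psi_{\Del,\rho}(\wt E)$ is pure and restricts to $\Phi_{\Bon,\rho}(E,\phi)^{an}$. In particular, $\TT_\rho$ is pure and $\imath^*\TT_\rho \cong \DD_\rho^{an}$.
\end{corollary}

\begin{proof}
Combine Theorems \ref{th main} and \ref{th pure}. For $(\Oo_X,0)$ with a constant metric, the families \eqref{eq families} are $(\ol\partial,\lambda\partial)$ and $(\partial,\mu\ol\partial)$, so $\wt E = (\Oo_{\Sigma_{\Hod}}, \Oo_{\ol\Sigma_{\Hod}}, 1)$.
\end{proof}

\subsection{Failure of triviality}

Let $\sigma_0$ be the harmonic twistor line of the trivial $G$-bundle with zero Higgs field.

\begin{proposition}
\label{pr not trivial}
\leavevmode
\begin{enumerate}[(a)]
\item We have $\Hh^2(\sigma_0^*\TT_\rho) \cong \Oo(2)^{\oplus n}$. Hence $\TT_\rho \notin \Perf^{\,=}(\Deligne_G(\Sigma))$.
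\item If $\rho$ is non-trivial on the identity component of $G$, then no $\TT \in \Perf^{\,=}(\Deligne_G(\Sigma))$ satisfies $\imath^*\TT \cong \DD_\rho^{an}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Maps between free sheaves on $\PP^1$ are constant matrices, so a complex of free sheaves has free cohomology sheaves. Part (a) now follows from Theorem \ref{th pure}, since $H^2_{\Dol}(\Oo_X^{\oplus n},0) = H^1(X,K)^{\oplus n} = \CC^n$.

For (b), note that $G$ acts on the trivial bundle, so $\sigma_0$ extends to a map $\PP^1 \times BG \to \Deligne_G(\Sigma)$. Every holomorphic $G$-bundle $\Pi$ on $\PP^1$ thus gives a section $\sigma^\Pi$ of $\tau$. It is locally isomorphic to $\sigma_0$, so it has the same image in the coarse twistor space and is horizontal. For any $\TT$, the sheaf $\Hh^0((\sigma^\Pi)^*\TT)$ is the twist by $\Pi$ of the $G$-equivariant sheaf $\Hh^0(\sigma_0^*\TT)$.

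Suppose that $\TT \in \Perf^{\,=}$ restricts to $\DD_\rho^{an}$. All cohomology sheaves of $\sigma_0^*\TT$ are free, so $\Hh^0(\sigma_0^*\TT) = W \otimes \Oo$ for a representation $W$ that can be read off at $\lambda = 0$. There we find $W = H^0_{\Dol}(\Oo_X^{\oplus n},0) = \rho$. Hence $\Hh^0((\sigma^\Pi)^*\TT) = \rho(\Pi)$. The identity component of $G$ is generated by images of cocharacters, so there is a cocharacter $\chi$ such that the weights $w_1,\dots,w_n$ of $\rho \circ \chi$ are not all zero. If $\Pi$ is induced from $\Oo(1)$ by $\chi$, then $\rho(\Pi) = \bigoplus_j \Oo(w_j)$ is not free, a contradiction.
\end{proof}

Definition \ref{de pure} differs from the definition of $\Perf^{\,=}$ in two ways, and both are needed. Part (a) forces the weights. The computation in part (b), applied to $\TT_\rho$, forces a restriction on the class of lines. If instead one weakens ``free'' to ``locally free'' in the definition of $\Perf^{\,=}$, then every perfect complex satisfies the condition, and all of \cite[Theorem D]{FH} follows from Theorem \ref{th main}.

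\begin{remark}
The step of \cite{FH} that fails is Proposition 7.3, which deduces from $f = 1$ that the transition function is the identity. It is the identity in a Betti frame, but such a frame need not extend over $0$ and $\infty$. For example, take $n = 1$ and let $\omega$ be an area form on $\Sigma$. It generates $\Hh^2(\sigma_0^*\TT_\rho)$ over each chart. Rescaling a $\lambda$-connection to a connection divides $dz$ by $\lambda$, and on $\ol\Sigma$ it divides $d\ol z$ by $\mu$. The two generators therefore have Betti classes $\lambda^{-1}[\omega]$ and $\lambda[\omega]$, which differ by $\lambda^2$.
\end{remark}

\begin{remark}
None of this conflicts with the hyperholomorphic structure on the Dirac-Higgs bundle \cite{Hi2}. If $H^0_{\Dol}(\rho(P))$ and $H^2_{\Dol}(\rho(P))$ vanish, then Theorem \ref{th pure} shows that $\TT_\rho \otimes \tau^*\Oo(-1)$ is trivial on $\sigma_P$, and this twist still restricts to $\DD_\rho^{an}$. For the adjoint representation, the weight of $\Hh^1$ reflects the familiar fact that the normal bundle of a twistor line is a sum of copies of $\Oo(1)$ \cite{HKLR}. No single twist works on the whole stack, because the weights $0$ and $2$ both occur on $\sigma_0$.
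\end{remark}

\end{document}
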